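\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\id}[1]{\left\langle#1\right\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\val}{val}

\title{Reversible Group Algebras and\\ Reversible Nonsymmetric Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The group algebra $\F_2Q_8$ is Marks's example of a reversible nonsymmetric ring, and Gutan and Kisielewicz determined the reversible group algebras of torsion groups. Here the reversible group algebras are classified for every field and every group. The noncommutative ones fall into three families. The first is described in terms of reduced group algebras and contains the zero divisor problem as a special case. The other two are explicit. It follows that a reversible group algebra is symmetric if and only if it does not contain $\F_2Q_8$. Over an arbitrary commutative ring, it is shown that a group ring can be reversible and nonsymmetric only if the commutator subgroup of the group is central of prime order. Every prime occurs, through examples that contain no quaternion group.
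\end{abstract}
\noindent keywords: group rings, reversible rings, symmetric rings, semicommutative rings, zero divisors

\section{Introduction and Overview}
Following Cohn \cite{cohn}, a ring is \emph{reversible} if $ab=0$ implies $ba=0$. Following Lambek \cite{lambek}, it is \emph{symmetric} if $abc=0$ implies $bac=0$. For rings with identity the second property implies the first. Marks \cite{marks} showed that the converse fails for $\F_2Q_8$, where $Q_8$ is the quaternion group. Szabo \cite{szabo} proved that no smaller ring separates the two properties, and Grau Ribas and Oller-Marc\'en \cite{go} have listed all the examples of order 256. This paper asks how far the two properties differ in the class where Marks's example was found, that of group rings.

Earlier work on this question concerns torsion groups. Gutan and Kisielewicz \cite{gk} characterized the reversible group algebras $KG$ with $K$ a field and $G$ a torsion group. If such a group is nonabelian, then it is Hamiltonian and $K$ has characteristic 0 or 2. Li and Parmenter \cite{lp} studied torsion groups over commutative rings. Bell and Li \cite{bl} showed that the group algebra of a torsion group is reversible exactly when it is duo, and the duo group algebras had been found by Menal \cite{menal}. An account of this literature is given in \cite{fhc}.

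At the other extreme, if $G$ is torsion-free then $KG$ is prime, so it is reversible exactly when it is a domain. Any classification of reversible group algebras therefore contains Kaplansky's zero divisor problem, to which counterexamples in positive characteristic have recently been given \cite{openai,ivanov}.

We show that, apart from a zero divisor condition of this kind, the classification can be carried out explicitly for all groups (Theorem \ref{theo_main}). Let $K$ have characteristic $p$, let $G$ be nonabelian, and let $P$ be the set of $p$-elements of $G$. If $KG$ is reversible, then $P$ is a subgroup, and it is locally cyclic, or $C_2\times C_{2^n}$, or $Q_8$. The zero divisor condition enters only in the first case. It holds automatically when $G$ modulo its torsion subgroup is right orderable, or more generally has unique products. The second case has no counterpart among torsion groups. The third case consists precisely of the nonsymmetric algebras, so these are determined with no reference to the zero divisor problem. For all group algebras we obtain the following diagram.
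\[
\begin{array}{ccccc}
\text{reduced}&\Longrightarrow&\text{symmetric}&\Longrightarrow&\text{reversible}\\[2pt]
&&\Updownarrow&&\Updownarrow\\[2pt]
&&\text{reversible, no subring }\F_2Q_8&&\text{semicommutative}
\end{array}
\]
The equivalence in the middle is new. The one on the right is known \cite{marks,bl,fhc}.

We then allow an arbitrary commutative coefficient ring $R$. We do not classify all reversible group rings in this generality, but we show that the nonsymmetric ones are tightly constrained (Theorem \ref{theo_comm}). The commutator subgroup $G'$ must be central of prime order $p$. If $R$ is reduced or $G$ is a torsion group, then $p=2$ and the 2-elements of $G$ form a copy of $Q_8$. One might expect the quaternion group to be responsible in every case, but it is not. For each prime $p$ we construct a reversible nonsymmetric group ring $RG$ in which the torsion subgroup of $G$ is a cyclic $p$-group (Theorem \ref{theo_ex}).

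Section \ref{sect_prelim} collects preliminaries. The classification over fields is proved in Section \ref{sect_main}, and commutative coefficient rings are treated in Section \ref{sect_comm}. The examples are in Section \ref{sect_examples}.

\section{Preliminaries}
\label{sect_prelim}
All rings have an identity $1\neq0$. Throughout, $R$ is a commutative ring, $K$ is a field and $G$ is a group. A ring $S$ is \emph{semicommutative} if $ab=0$ implies $aSb=0$, and \emph{duo} if $aS=Sa$ for all $a\in S$. Reduced rings are symmetric, and reversible rings and duo rings are semicommutative.

We write $T$ for the set of elements of finite order in $G$, and $a^g=g^{-1}ag$. If $N$ is a finite subgroup, then $\widehat N$ is the sum of its elements. The augmentation ideal of a group algebra $KP$ is $\omega(P)$. The quasicyclic 2-group is $C_{2^\infty}$, and $\zeta_m$ is a primitive $m$th root of unity. The following known results will be used.

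\begin{enumerate}
\item[(F1)] (Dedekind--Baer, see \cite{robinson}.) A group in which every subgroup is normal is abelian or is the direct product of $Q_8$, an elementary abelian 2-group and an abelian group whose elements have odd order.
\item[(F2)] (See \cite[Chapter 4]{passman}.) If no finite normal subgroup of $G$ has order divisible by the characteristic of $K$, then $KG$ is semiprime.
\item[(F3)] (Montgomery--Passman \cite{mp}.) A crossed product of a torsion-free group over a prime ring is prime.
\item[(F4)] (DeMeyer--Janusz \cite{dj}.) If the center of $G$ has finite index and $|G'|$ is a unit of $R$, then $RG$ is an Azumaya algebra over its center. In particular, its ideals are generated by central elements.
\end{enumerate}

Part (a) of the next lemma is in \cite{marks,bl,fhc}, and part (b) is the argument used for torsion groups in \cite{gk}.

\begin{lemma}
\label{lem_basic}
\begin{enumerate}
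\item[(a)] If $a(RG)b=0$ then $ba=0$. Hence $RG$ is reversible if and only if it is semicommutative.
\item[(b)] If $RG$ is reversible, then $T$ is a locally finite subgroup and every subgroup of $T$ is normal in $G$.
\item[(c)] If $RG$ is reversible and $N\leq T$, then $R[G/N]$ is reversible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $g\in G$, the coefficient of 1 in $bag$ equals that in $agb=0$.

(b) Let $g\in T$ and $N=\id g$. Since $(1-g)\widehat N=0$, we have $(1-g)h\widehat N=0$ for all $h\in G$. Thus $ghN=hN$, and $N$ is normal. The assertions follow.

(c) First let $N$ be finite. Then $\widehat N$ is central, and $a\in RG$ maps to zero in $R[G/N]$ if and only if $\widehat Na=0$. So $R[G/N]$ is semicommutative. In general, an element that maps to zero in $R[G/N]$ already maps to zero in $R[G/N_0]$ for some finite $N_0\leq N$.
\end{proof}

Reduced group algebras can be described by a standard application of (F3).

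\begin{proposition}
\label{prop_red}
Let $K$ have characteristic $p\geq0$. Then $KG$ is reduced if and only if
\begin{enumerate}
\item[(a)] $T$ is a locally finite subgroup with no element of order $p$,
\item[(b)] every idempotent of $KT$ is central in $KG$, and
\item[(c)] $KG/\m KG$ is a domain for every maximal ideal $\m$ of $KT$.
\end{enumerate}
If (a) and (b) hold, then the maximal ideals of $KT$ are $G$-invariant and have intersection zero. If moreover $G/T$ is a unique product group, then (c) holds.
\end{proposition}
\begin{proof}
Assume (a) and (b). For each finite $T_0\leq T$, the algebra $KT_0$ is semisimple and its idempotents are central, so it is a product of division rings. Hence every element of $KT$ is a unit times an idempotent that is central in $KG$. It follows that each maximal ideal $\m$ is $G$-invariant and that $KT/\m$ is a division ring. A nonzero idempotent $e$ lies outside any maximal ideal containing $1-e$, so $\bigcap\m=0$ and $\bigcap\m KG=0$. Thus (c) implies that $KG$ is reduced. Also, $KG/\m KG$ is a crossed product of the torsion-free group $G/T$ over $KT/\m$. It is a domain if $G/T$ has unique products.

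Now assume $KG$ is reduced. Then (a) follows from Lemma \ref{lem_basic} and the fact that $g-1$ is nilpotent when $g$ has order $p$. Condition (b) holds because idempotents of a reduced ring are central. If $a^2\in\m KG$, then $a^2\in eKG$ for some idempotent $e\in\m$. So $((1-e)a)^2=0$, which gives $a\in\m KG$. Thus $KG/\m KG$ is reduced. It is prime by (F3), and therefore a domain.
\end{proof}

Write $Q_8=\id{i,j}$ and $z=i^2$. In characteristic 2, the elements $u=1+i$, $v=1+j$ and $t=1+z$ of $KQ_8$ satisfy
\begin{equation}
\label{eq_q}
u^2=v^2=t,\qquad t^2=0,\qquad uv+vu=t\,ij,\qquad uvuv=tuv=\widehat{Q_8}.
\end{equation}
The element $t$ is central and annihilates all additive commutators. The elements
\begin{equation}
\label{eq_basis}
1;\qquad u,\ v;\qquad t,\ uv;\qquad tu,\ tv;\qquad tuv
\end{equation}
form a basis of $KQ_8$. Give the five groups of elements in this list degrees $0,\dots,4$. Since $ij=(1+u)(1+v)$, the relations show that $\omega(Q_8)^k$ is spanned by the basis elements of degree at least $k$.

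Part (a) of the following lemma is due to Gutan and Kisielewicz \cite{gk}. Special cases of part (b) are in \cite{gk,lp}.

\begin{lemma}
\label{lem_q}
\begin{enumerate}
\item[(a)] If $K$ has characteristic 2 and contains a primitive cube root of unity $\theta$, then $KQ_8$ is not reversible.
\item[(b)] If $R$ contains $\varepsilon\neq0$ with $\varepsilon^2=2\varepsilon=0$, then $RQ_8$ is not reversible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a=u+\theta v$ and $b=a(1+ij)$. Then $a^2=\theta t(1+ij)$, so $ab=0$. Since $va=av+t\,ij$, we get $avb=ta(1+ij)=(1+\theta)tuv\neq0$.

(b) Let $a=(1+z)(1-j)+\varepsilon(1+i)$ and $b=(1+i)(1+j)+\varepsilon$. The element $1+z$ annihilates additive commutators, and $(1+z)(1-j)(1+j)=0$. So for $r\in\Z Q_8$ we have
\[
arb=\varepsilon(tvr+uruv),
\]
where the bracket may be computed in $\F_2Q_8$. This is 0 for $r=1$, and it is $\varepsilon\widehat{Q_8}\neq0$ for $r=1+j$.
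\end{proof}

\section{Reversible Group Algebras}
\label{sect_main}
\begin{theorem}
\label{theo_main}
Let $K$ be a field of characteristic $p\geq0$ and let $G$ be a nonabelian group. Let $P$ be the set of $p$-elements of $G$, with $P=1$ if $p=0$. Then $KG$ is reversible if and only if $P$ is a subgroup and one of the following holds.
\begin{enumerate}
\item[(I)] $P$ is locally cyclic, $P$ commutes with every element of finite order, and $K[G/P]$ is reduced.
\item[(II)] $p=2$, $P\cong C_2\times C_{2^n}$ with $1\leq n\leq\infty$, every subgroup of $P$ is normal in $G$, and $G'\leq\{g\in P:g^2=1\}$.
\item[(III)] $p=2$, $P\cong Q_8$, $|G'|=2$, and $K(\zeta_m)$ contains no primitive cube root of unity whenever $m\geq1$ is odd and is the order of an element of $G$.
\end{enumerate}
The algebra $KG$ is symmetric in cases (I) and (II), and nonsymmetric in case (III).
\end{theorem}

In case (III) the algebra $KG$ contains $\F_2P$, so the theorem has the following consequence.

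\begin{corollary}
\label{cor_marks}
A reversible group algebra over a field is symmetric if and only if it has no subring isomorphic to $\F_2Q_8$.
\end{corollary}

The theorem is proved at the end of the section, and $K$, $p$, $G$ and $P$ keep their meaning until then. We begin with the sufficiency of the three conditions.

\begin{proposition}
\label{prop_I}
If (I) holds then $KG$ is symmetric.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_red} applied to $G/P$, the set $T$ is a locally finite subgroup. Since $P$ is central in $T$, the Schur--Zassenhaus theorem applied to finite subgroups gives $T=P\times Q$, where $Q$ is the set of $p'$-elements of $T$. The group $Q$ is normal in $G$ and maps isomorphically onto $T/P$. By Proposition \ref{prop_red} again, the maximal ideals $\m$ of $KQ$ are $G$-invariant and have intersection zero. So it is enough to show that each ring $S=KG/\m KG$ is symmetric.

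Let $I=\omega(P)S$. Then $S/I=K[G/P]/\m K[G/P]$ is a domain. Choose elements of $Q$ that give a $K$-basis of $KQ/\m$, and a transversal of $T$ in $G$. Their products form a basis of $S$ as a left $KP$-module. An element of $S$ lies outside $I$ exactly when one of its coordinates is a unit of $KP$.

Let $a,b,c\in S$ be nonzero. Choose $w\in P$ such that all their coordinates lie in $K\id w$, and put $s=w-1$. Every element of $K\id w$ is a power of $s$ times a unit. Hence
\[
a=s^ka',\qquad b=s^lb',\qquad c=s^mc'
\]
with $a',b',c'\notin I$. Each conjugate of $s$ under $G$ is $s$ times a unit of $K\id w$. So for every $d\notin I$ we have $ds=sd'$ with $d'\notin I$. Since $S/I$ is a domain, it follows that $abc=s^{k+l+m}d$ for some $d\notin I$. Therefore $abc=0$ if and only if $k+l+m\geq|\id w|$. This condition does not depend on the order of the factors.
\end{proof}

Cases (II) and (III) share a reduction. In both, $G'$ is central of exponent 2. So all squares are central, and in particular so are the elements of odd order. Symmetry and reversibility each involve finitely many elements at a time. We may therefore replace $G$ by a finitely generated subgroup which contains $\{g\in P:g^2=1\}$ in case (II) and contains $P$ in case (III). Then $T$ is finite and $G/P$ is a finitely generated abelian group. Hence $G=Q\times G_0$, where $Q$ is abelian of odd order and $G_0/P$ is free abelian. The algebra $KG$ is a product of algebras $K(\zeta_m)G_0$, where each $m$ is the order of an element of $Q$. So we may assume that $H=G/P$ is free abelian of finite rank.

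Lift a basis of $H$ to $G$. The squares of the lifts generate a free abelian central subgroup $A$ of finite index. Let $S\supseteq KG$ be the ring obtained by inverting the nonzero elements of $KA$. It is a free $KP$-module, the ideal $J=\omega(P)S$ is nilpotent, and $E=S/J$ is the field of fractions of $KH$. Thus $S$ is local. This notation is used in the next two proofs, where $[a,b]=ab-ba$.

\begin{proposition}
\label{prop_II}
If (II) holds then $KG$ is symmetric.
\end{proposition}
\begin{proof}
We show that $S$ is duo and that its principal ideals commute. Then $abcS=(aS)(bS)(cS)=bacS$ for all $a,b,c\in S$, so $S$ is symmetric.

Write $P=\id{w_0}\times\id w$, where $w_0$ has order 2 and $w$ has order $2M$. Put $u=w_0-1$ and $s=w-1$. Then $u$ and $s^M=w^M-1$ are central, $u^2=s^{2M}=0$, $sS=Ss$ and $J=uS+sS$. Since $G'\leq\id{w_0,w^M}$ and $\id w$ is normal,
\begin{equation}
\label{eq_comm}
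[S,S]\subseteq uS+s^MS,\qquad [s^m,S]\subseteq s^{m-1+M}S\quad(m\geq1).
\end{equation}

Modulo $uS$, every element is a power of $s$ times a unit. So every element of $S$ has the form $s^k\eta+us^l\eta'$ with $\eta,\eta'$ units. If $k\leq l$, this is $s^k$ times a unit. Otherwise it is $s^l(u+s^{k-l}\eta\eta'^{-1})\eta'$. Thus every element of $S$ is a product of units, copies of $s$, and elements
\[
X=u+c,\qquad c=s^m\eta,\quad m\geq1,\quad \eta\text{ a unit}.
\]

For such an element, $uX=uc$ and $X^2=c^2$. Hence both $XS$ and $SX$ contain the ideal
\[
I_m=us^mS+s^{2m}S.
\]
For $r\in S$ we have $[X,r]=s^m[\eta,r]+[s^m,r]\eta$. The first term lies in $us^mS+s^{m+M}S$. This is contained in $I_m$, since $m+M\geq2m$ if $m\leq M$, and $s^{m+M}=0$ otherwise. By \eqref{eq_comm}, the second term lies in $s^{2m}S$ if $m<M$ and is zero if $m>M$. It is also zero if $m=M$, because $s^M$ is central. So $XS=SX$, and $S$ is duo.

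Next, $[X,s]=s^m[\eta,s]\in s^{m+M}S$. This lies in $s^{2m+1}S$ if $m<M$ and is zero otherwise. Both $XsS$ and $sXS$ contain $s^{2m+1}$, so they are equal.

Finally, let $Y=u+d$ be a second element of the same form, with $d=s^l\eta'$ and $l\geq m$. The ideal $XYS$ contains $XI_l$. So it contains $Xus^l=ucs^l$ and $Xs^{2l}=us^{2l}+cs^{2l}$, and therefore $us^{m+l}$ and $s^{m+2l}$. The same is true of $YXS$, which contains $I_lX$. By \eqref{eq_comm},
\[
[X,Y]=[c,d]\in us^{m+l}S+s^{m+l-1+M}S.
\]
The last power of $s$ lies in $s^{m+2l}S$ if $l<M$ and is zero otherwise. Hence $XYS=YXS$.
\end{proof}

\begin{proposition}
\label{prop_III}
If (III) holds then $KG$ is reversible and nonsymmetric.
\end{proposition}
\begin{proof}
We use the notation of \eqref{eq_q}. Since $vu(uv)=0$ and $uv(uv)\neq0$, the algebra is nonsymmetric. We show that $S$ is duo. Then $KG$ is semicommutative, and hence reversible by Lemma \ref{lem_basic}.

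Let $\Gamma=\bigoplus\Gamma_k$ be the graded ring with $\Gamma_k=J^k/J^{k+1}$. Since $G'=\id z$, we have $[S,S]\subseteq tS\subseteq J^2$. So $E=\Gamma_0$ is central in $\Gamma$. As $S$ is free over $KP$, the elements \eqref{eq_basis} form an $E$-basis of $\Gamma$. The rational function field $E$ contains no primitive cube root of unity, because $K$ contains none. Hence every nonzero $\ell=\lambda u+\mu v\in\Gamma_1$ satisfies
\[
\ell^2=(\lambda^2+\lambda\mu+\mu^2)t\neq0.
\]

We claim that $a\Gamma_1=\Gamma_{k+1}$ for every nonzero $a\in\Gamma_k$. For $k=0,3,4$ this is clear from the basis. Let $k\in\{1,2\}$, and suppose $a\ell=0$ with $\ell\neq0$. Then $at=0$, so $a\in Et$. But $t\ell\neq0$, a contradiction. Thus $\ell\mapsto a\ell$ is an injective map between spaces of dimension 2, which proves the claim. In the same way, $\Gamma_1a=\Gamma_{k+1}$.

Now let $a\in J^k\setminus J^{k+1}$. By the claim and Nakayama's lemma, $aJ=J^{k+1}=Ja$. Since $E$ is central in $\Gamma$, we also have $[a,S]\subseteq J^{k+1}$. Therefore $aS=Sa$.
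\end{proof}

We turn to necessity and drop the reductions just made. Suppose $KG$ is reversible. By Lemma \ref{lem_basic} and (F1), $P$ is a subgroup and a direct factor of $T$. If $a,b\in P$ have the same order and generate a direct product $\id a\times\id b$, then $\id a$, $\id b$ and $\id{ab}$ are all normal. So each element of $G$ acts on $\id a\times\id b$ by raising all its elements to one and the same power.

The next lemma is the reason that the zero divisor problem plays no part outside case (I).

\begin{lemma}
\label{lem_V}
If $KG$ is reversible and $V\leq P$ is isomorphic to $C_p\times C_p$, then $G'\leq V$.
\end{lemma}
\begin{proof}
Let $V=\id a\times\id b$, $u=a-1$ and $v=b-1$, so that $u^{p-1}v^{p-1}=\widehat V$. For $g\in G$ put
\[
\alpha=gu^{p-1}v^{p-2}+u^{p-2}v^{p-1},\qquad \beta=v-ug.
\]
Let $h\in G$, with $hah^{-1}=a^\lambda$ and $hbh^{-1}=b^\lambda$. Then $h\beta=(b^\lambda-1)h-(a^\lambda-1)hg$, and so
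\[
\alpha h\beta=\lambda\widehat V(gh-hg).
\]
Taking $h=1$ gives $\alpha\beta=0$. Hence $\alpha h\beta=0$ for all $h$, which means that $Vgh=Vhg$.
\end{proof}

\begin{proposition}
\label{prop_ab}
If $KG$ is reversible and $P$ is abelian but not locally cyclic, then (II) holds.
\end{proposition}
\begin{proof}
The group $\Omega=\{g\in P:g^p=1\}$ has order at least $p^2$. If it were larger, its subgroups of order $p^2$ would have trivial intersection, and $G$ would be abelian by Lemma \ref{lem_V}. So $|\Omega|=p^2$ and $G'\leq\Omega$. It follows that $P$ is a direct product of two groups, each cyclic or quasicyclic. Let $q=p$ if $p$ is odd and $q=4$ if $p=2$. It remains to show that $P$ has no subgroup $W=\id a\times\id b\cong C_q\times C_q$.

Suppose it has, and put $u=a-1$ and $v=b-1$. For any $f\in G$ that centralizes $W$, let
\[
\alpha=u-fv,\qquad\beta=\alpha^{q-1}.
\]
These elements lie in a commutative subalgebra, and
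\[
\alpha\beta=u^q-f^qv^q=0,\qquad u\beta=fv\beta,\qquad v^{q-1}\beta=u^{q-1}v^{q-1}=\widehat W.
\]
By semicommutativity, $\alpha^g\beta=0$ for all $g\in G$.

First suppose that some $g\in G$ acts on $W$ as the $\lambda$th power, with $2\leq\lambda\leq q-1$. Since $P$ is central in $T$, the element $g$ has infinite order. Take $f\neq1$ to be a power of $g$ that centralizes $W$. Then
\[
0=\alpha^g\beta=\sum_{k\geq2}\binom{\lambda}{k}(f^k-f)v^k\beta.
\]
Multiplying by $v^{q-3}$ gives $\binom{\lambda}{2}(f^2-f)\widehat W=0$. The binomial coefficient is nonzero in $K$ (note that $\lambda=3$ when $q=4$), and $f\notin W$. This is a contradiction.

So $W$ is central. Choose $f,g\in G$ that do not commute. Then $f^g=fc$ with $1\neq c\in\Omega\leq W$, and we may choose the generators of $W$ so that $c=b^{q/p}$. Now
\[
0=(\alpha^g-\alpha)\beta=-fv^{q/p+1}\beta.
\]
Since $q/p+1\leq q-1$, this contradicts $v^{q-1}\beta\neq0$.
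\end{proof}

\begin{proposition}
\label{prop_nonab}
If $KG$ is reversible and $P$ is nonabelian, then (III) holds.
\end{proposition}
\begin{proof}
By (F1), $p=2$ and $P=Q_8\times P_1$ with $P_1$ elementary abelian. Lemma \ref{lem_q}(b), applied to the coefficient ring $KP_1$, shows that $P_1=1$. The algebra $K[G/\id z]$ is reversible by Lemma \ref{lem_basic}, and $P/\id z\cong C_2\times C_2$. So $G'\leq P$ by Lemma \ref{lem_V}.

Every element of $G$ conjugates $i$ to $i^{\pm1}$ and $j$ to $j^{\pm1}$, and so induces an inner automorphism of $P$. Thus $G=PC$, where $C$ is the centralizer of $P$. Since $C'\leq P\cap C=\id z$, we get $G'=\id z$.

Finally, let $g\in G$ have odd order $m$. Then $K(\zeta_m)Q_8$ is a direct factor of $K[P\times\id g]$, so it is reversible. By Lemma \ref{lem_q}(a), $K(\zeta_m)$ contains no primitive cube root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
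Sufficiency and the statements about symmetry are Propositions \ref{prop_I}, \ref{prop_II} and \ref{prop_III}. Conversely, let $KG$ be reversible. If $P$ is not locally cyclic, then (II) or (III) holds by Propositions \ref{prop_ab} and \ref{prop_nonab}. Suppose $P$ is locally cyclic. As an abelian direct factor of $T$, it is central in $T$. The algebra $K[G/P]$ is semicommutative by Lemma \ref{lem_basic} and semiprime by (F2). If $a^2=0$ in this algebra, then $aK[G/P]a=0$, so $a=0$. Hence (I) holds.
\end{proof}

The theorem also settles the case of a reduced commutative coefficient ring $R$. The localizations $R_{\mathfrak p}$ at minimal primes are fields, and $R$ embeds in their product. Reversibility and symmetry pass to central localizations, products and subrings. So $RG$ has either property if and only if every $R_{\mathfrak p}G$ has it.

\section{Reversible Nonsymmetric Group Rings}
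\label{sect_comm}
\begin{theorem}
\label{theo_comm}
Let $R$ be a commutative ring and $G$ a group such that $RG$ is reversible and nonsymmetric. Then $G'$ is central of prime order $p$, the ring $R$ has an element of additive order $p$, and one of the following holds.
\begin{enumerate}
\item[(a)] $p=2$ and the 2-elements of $G$ form a subgroup isomorphic to $Q_8$.
\item[(b)] The $p$-elements of $G$ form a locally cyclic subgroup, $G$ has an element of infinite order, and $R$ contains $\varepsilon\neq0$ with $\varepsilon^2=p\varepsilon=0$.
\end{enumerate}
\end{theorem}

The proof needs two further results. The first rests on Passman's $\Delta$-method \cite[Chapter 4]{passman}. The property of ideals that it establishes is called ideal-symmetry in \cite{ckl}.

\begin{proposition}
\label{prop_delta}
Suppose that the order of each element of $T$ is a unit of $R$. If $I_1,I_2,I_3$ are ideals of $RG$ with $I_1I_2I_3=0$, then $I_2I_1I_3=0$. In particular, if $RG$ is reversible then it is symmetric.
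\end{proposition}
\begin{proof}
Let $\Delta$ be the subgroup of elements of $G$ with finitely many conjugates, and let $\pi:RG\to R\Delta$ be the projection. If $I$ is an ideal of $RG$, then $\pi(I)$ is a $G$-invariant ideal of $R\Delta$, and $I^*=\pi(I)RG$ is an ideal of $RG$ containing $I$.

We recall why $IJ=0$ implies $I^*J=0$ for ideals $I$ and $J$. Let $\alpha\in I$ and $\beta\in J$, and write $\alpha=\pi(\alpha)+\alpha_1$. The centralizer $C$ of the support of $\pi(\alpha)$ has finite index in $G$, and $\pi(\alpha)\beta=-\alpha_1^g\beta$ for all $g\in C$. Suppose $d$ lies in the support of $\pi(\alpha)\beta$. Then each $g\in C$ satisfies $a^g=db^{-1}$ for some $a$ in the support of $\alpha_1$ and some $b$ in the support of $\beta$. So $C$, and hence $G$, is covered by finitely many cosets of the centralizers of these elements $a$. They all have infinite index, which is impossible by B.~H.~Neumann's covering lemma. Thus $\pi(\alpha)\beta=0$.

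By Lemma \ref{lem_basic}(a), a zero product of ideals stays zero when its factors are permuted cyclically. Applying the previous paragraph to each factor in turn gives $I_1^*I_2^*I_3^*=0$.

A finitely generated subgroup $\Delta_0$ of $\Delta$ has center of finite index, so its commutator subgroup is finite. By (F4), any two ideals of $R\Delta_0$ commute. The same then holds in the directed union $R\Delta$. Hence $I_1^*I_2^*=I_2^*I_1^*$, and $I_2I_1I_3=0$.

For the last statement, if $abc=0$ in a semicommutative ring, then the product of the ideals generated by $a$, $b$ and $c$ is zero.
\end{proof}

The second result is a version of Lemma \ref{lem_V} in which a nilpotent scalar replaces one of the two group elements.

\begin{lemma}
\label{lem_eps}
Let $p$ be a prime, and suppose $R$ contains $\varepsilon\neq0$ with $\varepsilon^2=p\varepsilon=0$. If $RG$ is reversible, then every subgroup $N$ of order $p$ is central and contains $G'$.
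\end{lemma}
\begin{proof}
Let $N=\id z$ and $u=z-1$. Then $N$ is normal and $\varepsilon u^{p-1}=\varepsilon\widehat N$. For $g\in G$ put $\alpha=\varepsilon gu^{p-2}+\widehat N$ and $\beta=u-\varepsilon g$. If $h\in G$ and $hzh^{-1}=z^\lambda$, then
\[
\alpha h\beta=\varepsilon\widehat N(\lambda gh-hg).
\]
This vanishes for $h=1$, and hence for all $h$. Taking $g=1$ gives $\lambda\equiv1\pmod p$, so $N$ is central. Then $Ngh=Nhg$ for all $g$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_comm}]
The group $G$ is nonabelian. Choose $a,b,c\in RG$ with $abc=0$ and $bac\neq0$, and let $R_0$ be the noetherian subring generated by their coefficients. It embeds in the product of its localizations at associated primes. So there is an associated prime $\m=\operatorname{ann}(\varepsilon)$ of $R_0$ such that $bac$ is nonzero over $R_1=(R_0)_{\m}$. The ring $R_1G$ is reversible and nonsymmetric. By Proposition \ref{prop_delta}, the residue field of $R_1$ has characteristic $p>0$ and $G$ has an element of order $p$. Since $p\in\m$, we have $p\varepsilon=0$.

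If $\varepsilon\notin\m$, then $\m R_1=0$ and $R_1$ is a field. By Theorem \ref{theo_main}, $p=2$, $|G'|=2$ and (a) holds.

If $\varepsilon\in\m$, then $\varepsilon^2=0$. By Lemma \ref{lem_eps}, $G'$ is central and is the only subgroup of $G$ of order $p$. The group $G$ does not contain $Q_8$. For odd $p$ this is because $|G'|=p$, and for $p=2$ it is Lemma \ref{lem_q}(b). So $T$ is abelian by Lemma \ref{lem_basic} and (F1). Hence $T\neq G$, and the $p$-elements form an abelian group with a single subgroup of order $p$. This gives (b).
\end{proof}

\section{Examples of Reversible Group Rings}
\label{sect_examples}
We first illustrate the three cases of Theorem \ref{theo_main}. For a prime $p$, let
\[
H_p=\id{x,y,z\mid z\text{ central},\ z^p=1,\ yx=zxy}.
\]

\begin{example}
Let $K$ have characteristic $p$. Then $KH_p$ is of type (I), so it is symmetric, although it is neither commutative nor reduced. If $p=2$, then $K[H_2\times C_{2^n}]$ is of type (II) for every $n\geq1$, while $K[H_2\times C_2\times C_2]$ is not reversible. If $p$ is odd, then $K[H_p\times C_p]$ is not reversible.
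\end{example}

\begin{example}
Let $G$ be the central product of $Q_8$ and $H_2$ in which the two commutator subgroups are identified. Then $\F_2G$ is of type (III), so it is reversible and nonsymmetric. The center of $G$ has index 16. So, unlike the torsion groups of type (III), $G$ is not the direct product of $Q_8$ and an abelian group.
\end{example}

The rest of the section shows that case (b) of Theorem \ref{theo_comm} occurs for every prime.

\begin{theorem}
\label{theo_ex}
Let $p$ be a prime and
\[
G=\id{w,x,y\mid w\text{ central},\ w^{p^3}=1,\ yx=w^{p^2}xy}.
\]
There is a commutative ring $R$, with finitely generated additive group, such that $RG$ is reversible and nonsymmetric.
\end{theorem}

The ring $R$ will be a truncated polynomial ring over $\Z$ with relations only in its top degree. Truncations of this kind are a familiar source of reversible rings; see for instance \cite[Lemma 4.1]{grau}.

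Put $N=p^3$, $L=p^2$, $M=N-L$, $z=w^L$ and $s=w-1$. The group $H=G/\id w$ is free abelian on $x$ and $y$. The algebra $\F_pG$ has the basis $s^kx^iy^j$ with $0\leq k<N$ and $i,j\in\Z$. In it $z-1=s^L$, and its quotient by $s$ is $\F_pH$. Let $E$ be the field of fractions of $\F_pH$.

For an $\F_p$-vector space $V$, write $VG=V\otimes\F_pG$. For nonzero $a\in VG$, let $\val(a)$ be the largest $k$ such that $a=s^ka'$ for some $a'$, and put $\val(0)=\infty$. The image of $a'$ in $V\otimes\F_pH$ is the \emph{leading term} of $a$.

Let $D=\bigoplus D_i$ be the polynomial ring over $\Z$, graded by degree, in three families of variables
\[
X_{\mu,r}\ \ (\mu\in\{1,x\}),\qquad Y_{\nu,r}\ \ (\nu\in\{1,x,y,xy\}),\qquad Z_{\kappa,r}\ \ (\kappa\in\{1,y\}),
\]
where $0\leq r<N$. We call the first index the \emph{label} of the variable and the second its \emph{weight}. Let $\bar D=D/pD$. Since $\bar DH$ is a domain, $\val(ab)=\val(a)+\val(b)$ for $a,b\in\bar DG$ whenever the sum is less than $N$. Otherwise $ab=0$.

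Let $U_m\subseteq\bar D_3$ be spanned by the monomials $X_{\mu,r}Y_{\nu,r'}Z_{\kappa,r''}$ with $r+r'+r''=m$. An element of $U_m$ is given by its coefficients $c(\mu,\nu,\kappa;r,r',r'')$. Define subspaces $B_m\subseteq U_m$ as follows.
\begin{itemize}
\item If $m\leq M-2$, then $B_m=U_m$.
\item $B_{M-1}$ is defined by two conditions. For fixed labels, $c$ is an affine function over $\F_p$ of the weights. For fixed weights,
\begin{equation}
\label{eq_four}
c(1,xy,1)+c(x,1,y)=c(x,y,1)+c(1,x,y).
\end{equation}
\item If $M\leq m<N$, then $B_m$ consists of the elements for which $c$ is independent of the weights and depends only on the product $\mu\nu\kappa\in H$.
\item If $m\geq N$, then $B_m=0$.
\end{itemize}
These conditions are linear, so they also describe $B_m\otimes V$ for any $\F_p$-vector space $V$. The four triples of labels in \eqref{eq_four} all have product $xy$. Now put
\[
W=\bar D_3\Big/\bigoplus_mB_m,\qquad R=\Z\oplus D_1\oplus D_2\oplus W,
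\]
where $R$ is regarded as a graded quotient ring of $D$.

\begin{lemma}
\label{lem_nonsym}
The ring $RG$ is nonsymmetric.
\end{lemma}
\begin{proof}
Let
\[
\alpha=\sum X_{\mu,r}s^r\mu,\qquad\beta=\sum Y_{\nu,r}s^r\nu,\qquad\gamma=\sum Z_{\kappa,r}s^r\kappa.
\]
Each product $\mu\nu\kappa$ in $G$ already has the form $x^iy^j$. So the coefficient of $s^mx^iy^j$ in $\alpha\beta\gamma$ is the sum of the monomials in $U_m$ whose labels have product $x^iy^j$. This sum lies in $B_m$ for all $m<N$, and hence $\alpha\beta\gamma=0$.

Next, $\nu\mu-\mu\nu$ equals $(z-1)\mu\nu$ if $\mu=x$ and $\nu\in\{y,xy\}$, and is zero otherwise. So the coefficient of $s^{N-1}xy$ in $\beta\alpha\gamma=(\beta\alpha-\alpha\beta)\gamma$ is the sum of the monomials in $U_{M-1}$ with labels $(x,y,1)$. This sum violates \eqref{eq_four}, and hence $\beta\alpha\gamma\neq0$.
\end{proof}

To prove reversibility, fix $g\in G$. For $h\in G$, write $h^g=z^{\chi(h)}h$ with $0\leq\chi(h)<p$, and put
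\[
\delta(h)=(1+z+\dots+z^{\chi(h)-1})h,
\]
so that $\delta(h)=0$ when $\chi(h)=0$. Extend $\delta$ linearly over any coefficients. Then
\[
a^g-a=(z-1)\delta(a).
\]
The map $\delta$ commutes with multiplication by $w$, so it does not lower $\val$. Modulo $p$ and $s$ it induces the derivation $h\mapsto\chi(h)h$ of $\F_pH$. We extend this derivation to $E$ and again call it $\delta$.

\begin{lemma}
\label{lem_pair}
Let $0\leq n<M$, $j=M-n$ and $k=j+\max(L-n,0)$. Let $a\in\bar D_1G$ and $b\in\bar D_2G$ satisfy $\val(a)=\val(b)=0$. If the image of $ab$ in $WG$ lies in $s^kWG$, then the image of $\delta(a)b$ lies in $s^jWG$.
\end{lemma}
\begin{proof}
Note that $1\leq j\leq k\leq N$ and $j\leq M-L+(k-j)$.

\emph{Step 1: separating the families.} The product of the leading terms of $a$ and $b$ is nonzero and lies in $\bigoplus B_m\otimes\F_pH$. So it is homogeneous of degree one in each family of variables. Factors of a multihomogeneous element of the domain $\bar DH$ are multihomogeneous. Hence the leading term of $a$ involves just one family, which we call the \emph{first} family, and the leading term of $b$ is bilinear in the other two.

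Let $a'$ be the part of $a$ in the first family. Let $b'$ be the part of $b$ that is bilinear in the other two, and $b''$ the part of $b$ that does not involve the first family. The part of $ab$ that does not involve the first family is $(a-a')b''$. It vanishes modulo $s^k$, and $\val(b'')=0$, so $\val(a-a')\geq k$. Modulo $s^k$, the part of $ab$ outside $\bigoplus U_m$ is then $a'(b-b')$, so $\val(b-b')\geq k$. We may therefore assume that $a=a'$ and $b=b'$.

Write $a=\sum a_r$ and $b=\sum b_t$ according to total weight, and put $e_r=\val(a_r)$ and $f_t=\val(b_t)$. The part of $ab$ of weight $m$ is $\sum_ra_rb_{m-r}$. Its summands involve different monomials, and it lies in $B_mG$ modulo $s^k$. This has three consequences.
\begin{enumerate}
\item[(1)] If $r+t\geq N$, then $e_r+f_t\geq k$.
\item[(2)] If $M\leq m<N$, then $\min(e_r+f_{m-r},k)$ is the same for all $0\leq r\leq m$.
\item[(3)] Let $\ell=\min_r(e_r+f_{M-1-r})$, and let $\Sigma$ be the set of $r$ attaining the minimum. If $\ell<k$, then $|\Sigma|\geq M-L+2$.
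\end{enumerate}
The first two are immediate from the definition of $B_m$. For (3), the leading term of the part of weight $M-1$ is a nonzero element of $B_{M-1}\otimes\F_pH$. For some labels, its coefficient is a nonzero function $c_0+c_1r+c_2r'$, where $r$ is the weight in the first family and $r'$ is one of the other weights. If $c_2\neq0$, then for each $r\leq M-2$ this function is nonzero at $r'=0$ or at $r'=1$. If $c_2=0$, it vanishes on at most one residue class of $r$ modulo $p$. In both cases $|\Sigma|\geq M-M/p=M-L+p$.

\emph{Step 2: finding the valuations.} Terms of weight at most $M-2$ vanish in $WG$. So we are done if $e_r+f_t\geq j$ whenever $r+t\geq M-1$. Assume from now on that
\begin{equation}
\label{eq_small}
e_r+f_t<j\quad\text{for some $r,t$ with }r+t\geq M-1.
\end{equation}
We claim that $e_r+f_t<k$ for some $r,t$ with $r+t\geq M$. If not, then $\ell<j$. For $r<r'$ in $\Sigma$ we then have $e_{r'}+f_{M-1-r}\geq k$ and $e_r+f_{M-1-r}=\ell$, so $e_{r'}-e_r\geq k-j+1$. Since $0\leq e_r\leq\ell$ on $\Sigma$, property (3) gives
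\[
\ell\geq(M-L+1)(k-j+1)>M-L+(k-j)\geq j,
\]
a contradiction.

Let $m$ be the largest value of $r+t$ for which $e_r+f_t<k$. By the claim and (1), $M\leq m<N$. By (2), the numbers $e_r+f_{m-r}$ with $0\leq r\leq m$ are all less than $k$. Raising either index by one gives a number that is at least $k$. Therefore
\[
e_0<e_1<\dots<e_m,\qquad f_0<f_1<\dots<f_m.
\]
In particular $e_r\geq r$ and $f_r\geq r$ for $r\leq m$. So $e_r+f_t\geq\min(r+t,k)$ for all $r$ and $t$. Comparing this with \eqref{eq_small} gives $j=M$, $k=N$ and $\ell=M-1$. It also shows that the terms of $\delta(a)b$ of weight at least $M$ are divisible by $s^j$. Only weight $M-1$ remains.

Choose $r<r'$ in $\Sigma$. Then $e_{r'}=r'$ and $f_{M-1-r}=M-1-r$. Since the $f_t$ increase strictly and $M-r'\leq M-1-r$, we also have $f_{M-r'}=M-r'$. Thus $e_{r'}+f_{M-r'}=M$. By (2),
\[
e_r=f_r=r\qquad(0\leq r\leq M).
\]
Applying (2) once more, every summand of weight $M+1$ has valuation $M+1<N$.

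\emph{Step 3: the leading terms.} Let $\bar a_r$ and $\bar b_t$ be the leading terms of $a_r$ and $b_t$. Write $\sigma$ for a label in the first family and $\tau$ for a pair of labels in the other two. We have
\[
\sum_r\bar a_r\bar b_{M-r}\in B_M\otimes E.
\]
So there are nonzero $E$-valued functions $\xi$ and $\eta$ and scalars $\rho_0,\dots,\rho_M\in E^\times$ with the following properties. The coefficients of $\bar a_r$ are $\rho_r\xi(\sigma)$. The coefficients of $\bar b_{M-r}$ are $\rho_r^{-1}\eta(\tau)$, however the weight $M-r$ is divided between the two families. Finally,
\begin{equation}
\label{eq_hankel}
\xi(\sigma)\eta(\tau)\text{ depends only on the product of the three labels.}
\end{equation}
The corresponding condition in weight $M+1$ shows that $\rho_r/\rho_{r-1}$ is the same for all $1\leq r\leq M$. After rescaling $\xi$ and $\eta$, we may assume that $\rho_r=\rho^r$.

The part of $\delta(a)b$ of weight $M-1$ is $s^{M-1}$ times an element whose reduction modulo $s$ is $\sum_r\delta(\bar a_r)\bar b_{M-1-r}$. We must show that this sum lies in $B_{M-1}\otimes E$. Its coefficients are
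\[
\delta\big(\rho^r\xi(\sigma)\big)\rho^{-r-1}\eta(\tau)=\rho^{-1}\,\delta\xi(\sigma)\,\eta(\tau)+r\rho^{-2}\delta(\rho)\,\xi(\sigma)\eta(\tau).
\]
This is affine in $r$, and the second term satisfies \eqref{eq_four} by \eqref{eq_hankel}. It remains to check \eqref{eq_four} for $\delta\xi(\sigma)\,\eta(\tau)$. We compute the difference of its two sides in each case.

If the first family is $X$, then $\eta(\nu,\kappa)$ depends only on $\nu\kappa$, by \eqref{eq_hankel}. The difference is
\[
\delta\xi(1)\big(\eta(xy,1)-\eta(x,y)\big)+\delta\xi(x)\big(\eta(1,y)-\eta(y,1)\big)=0.
\]
If the first family is $Z$, then $\eta(\mu,\nu)$ depends only on $\mu\nu$. The difference is
\[
\delta\xi(1)\big(\eta(1,xy)-\eta(x,y)\big)+\delta\xi(y)\big(\eta(x,1)-\eta(1,x)\big)=0.
\]
If the first family is $Y$, identify the pair $(\mu,\kappa)$ with $\mu\kappa\in\{1,x,y,xy\}$. Then \eqref{eq_hankel} gives $\xi(\sigma)\eta(\tau)=\xi(\tau)\eta(\sigma)$, so $\eta=\lambda\xi$ for some $\lambda\in E^\times$. It also gives $\xi(1)\xi(xy)=\xi(x)\xi(y)$. The difference is
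\[
\lambda\,\delta\big(\xi(1)\xi(xy)-\xi(x)\xi(y)\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_ex}]
By Lemmas \ref{lem_nonsym} and \ref{lem_basic}, it suffices to show that $RG$ is semicommutative. Let $\alpha\beta=0$. Write $\alpha=\sum_{i=0}^3\alpha_i$ and $\beta=\sum_{i=0}^3\beta_i$ according to the grading of $R$. The valuation of a component will mean that of its reduction modulo $p$.

Let $\Phi$ be one of the cyclotomic polynomials of index $1$, $p$, $p^2$ or $p^3$, with root $\zeta$. The ring $DG/\Phi(w)DG$ is a twisted group ring of $H$ over the domain $D\otimes\Z[\zeta]$, so it is a domain. The rings $R$ and $D$ agree in degrees at most 2. Considering the lowest components of $\alpha$ and $\beta$ that are not divisible by $\Phi(w)$, we obtain
\begin{equation}
\label{eq_div}
\Phi(w)\text{ divides $\alpha_i$ or $\beta_{i'}$ whenever }i+i'\leq2.
\end{equation}
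Each $D_iG$ is free over $\Z\id w$. So an element divisible by several of the $\Phi(w)$ is divisible by their product. Also, $\Phi(w)\equiv s^{\deg\Phi}\pmod p$, and the four degrees add up to $N$. Hence
\begin{equation}
\label{eq_val}
\val(\alpha_i)+\val(\beta_{i'})\geq N\quad\text{whenever }i+i'\leq2.
\end{equation}

Let $\Psi=1+z+\dots+z^{p-1}$, which is the last of the four elements $\Phi(w)$. Then $(z-1)\Psi=0$ and $\Psi\equiv s^M\pmod p$. Let $d$ be the least $i\leq2$ such that $\Psi$ does not divide $\alpha_i$, with $d=3$ if there is none. Define $d'$ in the same way for $\beta$. By \eqref{eq_div}, $d+d'\geq3$. The anti-automorphism of $RG$ that inverts group elements fixes $\Psi$ and exchanges the roles of the two factors. So we may assume that $d\leq d'$.

We must show that $\alpha^g\beta=0$ for each $g\in G$. We have
\[
\alpha^g\beta=(\alpha^g-\alpha)\beta=\sum_{i,i'}(z-1)\delta(\alpha_i)\beta_{i'}.
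\]
A term vanishes if $i<d$, if $i'<d'$, or if $i+i'>3$. So we may assume that $d+d'=3$, and then
\[
\alpha^g\beta=s^L\delta(\alpha_d)\beta_{d'}\in WG.
\]
Let $n=\val(\alpha_d)+\val(\beta_{d'})$. If $n\geq M$, this element is zero. So assume $n<M$.

Consider a term $\alpha_i\beta_{3-i}$ with $i\neq d$. It is divisible by $\Psi$, so its valuation is at least $M$. If $i<d$, then $i+d'\leq2$, and \eqref{eq_val} gives $\val(\alpha_i)\geq N-n$. If $i>d$, it gives $\val(\beta_{3-i})\geq N-n$ in the same way. The four terms of degree 3 in $\alpha\beta$ add up to zero, so in $WG$ we have
\[
\val(\alpha_d\beta_{d'})\geq\max(M,N-n).
\]
If $d=0$, then $\val(\alpha_0\beta_3)=n<M$, because $W\otimes\F_pH$ is a free module over the domain $\F_pH$. This is impossible, so $d=1$ and $d'=2$.

Modulo $p$, write $\alpha_1=s^{n_1}a$ and $\beta_2=s^{n_2}b$, where $\val(a)=\val(b)=0$ and $n_1+n_2=n$. The image of $ab$ in $WG$ has valuation at least
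\[
\max(M,N-n)-n=M-n+\max(L-n,0).
\]
By Lemma \ref{lem_pair}, the image of $\delta(a)b$ lies in $s^{M-n}WG$. Therefore
\[
\alpha^g\beta=s^{L+n}\delta(a)b\in s^NWG=0.\qedhere
\]
\end{proof}

Some questions remain about case (b) of Theorem \ref{theo_comm}. The proof of Theorem \ref{theo_ex} uses that $R$ has no additive torsion in low degrees. Can case (b) occur over a finite ring, or over any ring of positive characteristic? The group in Theorem \ref{theo_ex} has a torsion subgroup of order $p^3$. Is there an example in which this order is $p$ or $p^2$? Finally, which group rings over $\Z/p^k\Z$ with $k\geq2$ are reversible?

\end{document}
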